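\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\Frob}{\mathsf{Frob}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Qop}{\mathsf{Q}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\pH}{{}^p\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
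\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Rational Parking Functions and Bundles on an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Armstrong, Loehr and Warrington attached a symmetric function $\PF_{a,b}(q,t)$ to each pair of coprime positive integers. They asked for a direct construction of a symmetrically bigraded $S_a$-module with this Frobenius series, and for the relationship between $\PF_{a,b}(q,t)$ and $\PF_{b,a}(q,t)$. We answer both questions with one object. Starting from an elliptic curve, we define a smooth affine variety of dimension $(a-1)(b-1)$ by the nonvanishing of one determinant. Its middle cohomology, graded by weight, is a representation of $\GL_2\times S_a\times S_b$. We prove that the $S_b$-invariants have Frobenius series $\PF_{a,b}(q,t)$ and that the $S_a$-invariants have Frobenius series $\PF_{b,a}(q,t)$. The symmetry in $q$ and $t$ is Hodge symmetry, and the symmetry in $a$ and $b$ is the Fourier--Mukai transform. The case $(a,b)=(n,n+1)$ gives a topological model for the diagonal coinvariants.
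\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the Two Parking Modules}

Our aim is to show that the two rational parking modules attached to coprime positive integers $a$ and $b$ are parts of a single geometric object. The first is a representation of $S_a$ of dimension $b^{a-1}$, and the second is a representation of $S_b$ of dimension $a^{b-1}$. Armstrong, Loehr and Warrington~\cite{ALW} gave combinatorial formulas $\PF_{a,b}(q,t)$ and $\PF_{b,a}(q,t)$ for their bigraded Frobenius series. They posed the problem of constructing these bigraded modules directly, and they closed by asking how the two series are related.

Each series is by now well understood separately. Mellit~\cite{mellit}, extending work with Carlsson~\cite{CM}, proved the operator formula conjectured by Gorsky and Negu\c{t}~\cite{GN}. There are models built from affine Springer fibers~\cite{hikita,OY} and from filtrations on modules over rational Cherednik algebras~\cite{GORS,ma}. Galashin and Lam~\cite{GL} obtained the rational $q,t$-Catalan numbers from the mixed Hodge structure of a positroid variety.

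Less is known about the pair. The hook isotypic components of the two Cherednik modules agree~\cite{GORS,EGL}. The $S_b$-module can also be recovered from higher rank constructions with $a$ points~\cite{EKLS,GSV}. Aval and Bergeron~\cite{AB} obtained an ungraded $S_a\times S_b$-module by labeling both kinds of steps in a Dyck path. As far as we know, no earlier construction gives one symmetrically bigraded module from which both series arise.

Here is our construction. Take $a$ points and $b$ line bundles of degree zero on an elliptic curve $E$. An extension of the $a$ skyscraper sheaves by the $b$ line bundles is given by an $a\times b$ matrix. The matrices that give stable bundles, taken up to rescaling of rows and columns, form an affine variety $Z$. Let $V_{a,b}$ be its middle cohomology, graded by weight and Tate twisted. Moving the points and the line bundles gives an action of $S_a\times S_b$, and the Hodge decomposition gives a bigrading. Our main result, Theorem~\ref{thm:main}, says that $V_{a,b}\cong V_{b,a}$ and
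\[
\Frob\bigl(V_{a,b}^{S_b}\bigr)=\PF_{a,b}(q,t),\qquad
\Frob\bigl(V_{a,b}^{S_a}\bigr)=\PF_{b,a}(q,t).
\]

The proof combines an Euler characteristic calculation with a vanishing theorem, and both draw on earlier ideas. The calculation is a Hodge-theoretic version of Hall algebra arguments of Burban and Schiffmann~\cite{BS} and of Schiffmann and Vasserot~\cite{SV}, and it uses Laumon's spaces of flags~\cite{laumon}. The vanishing theorem is modeled on two principles from the geometric Langlands program. One is that Hecke functors are exact modulo degenerate sheaves~\cite{gaitsgory,FR}, and the other is that Whittaker coefficients are vanishing cycles~\cite{NT}. We give direct proofs of the statements we need. For the expected place of stable bundles in a categorified elliptic Hall algebra, see~\cite{BLM}.

\subsection{Outline of the Paper}

The rest of this section fixes notation. \S\ref{sec:pf} recalls the rational shuffle theorem, which is the only fact about parking functions used in the main proof. \S\ref{sec:variety} defines $Z$ and states the main theorem. The proof works with a torus bundle $\Zt$ over $Z$. \S\ref{sec:sign} shows that the sign representation of $S_b$ occurs in only one degree of the cohomology of $\Zt$, and \S\ref{sec:flags} computes its contribution to the Euler characteristic. \S\ref{sec:proof} completes the proof and gives consequences.

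\subsection{Notation for Symmetric Functions}

We write $h_\lambda$ and $s_\lambda$ for the complete homogeneous and Schur functions in an alphabet $\x$, and $\omega$ for the involution $s_\lambda\mapsto s_{\lambda'}$. Square brackets denote plethystic substitution, and $\Omega=\sum_{k\geq0}h_k$. Put
\[
M=(1-q)(1-t),\qquad \LL=(qt)^{-1},\qquad
\zeta(s)=\frac{(1-s/q)(1-s/t)}{(1-s)(1-\LL s)}.
\]
Then
\begin{equation}\label{eq:kernel}
\Omega[-Ms]=\frac{(1-s)(1-qts)}{(1-qs)(1-ts)}=\zeta(s/\LL)^{-1}.
\end{equation}

\subsection{Notation for Hodge Structures}\label{subsec:hodge}

Fix a complex elliptic curve $E$ without complex multiplication. Let $\mathcal{T}$ be the category of finite direct sums of the rational Hodge structures $\operatorname{Sym}^kH^1(E)(j)$. The Mumford--Tate group of $H^1(E)$ is $\GL_2$, so $\mathcal{T}$ is the category of algebraic representations of $\GL_2$. The character of $N\in\mathcal{T}$ is
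\[
\ch(N)=\sum_{i,j}\dim N^{i,j}\,q^it^j .
\]
Thus $\ch H^1(E)=q+t$ and $\ch\,\QQ(-1)=qt$. If $S_a$ acts on $N$, then $\Frob(N)$ denotes the Frobenius series for this bigrading.

Let $\pi:Y\to B$ be a morphism of complex varieties, with $B$ smooth and irreducible. Over a dense open subset of $B$, each $R^k\pi_!\QQ$ is a graded-polarizable variation of mixed Hodge structure. Long exact sequences and Leray spectral sequences respect these structures~\cite{saito}. Call the family $Y$ \textbf{elementary} if every $\gr^WR^k\pi_!\QQ$ is, over a dense open set, a constant variation with fiber in $\mathcal{T}$. In that case write $\HH_k(Y)$ for the dual of this fiber, and put
\[
\chi(Y)=\sum_k(-1)^k[\HH_k(Y)].
\]
A finite group acting compatibly on $Y$ and $B$ acts on $\HH_k(Y)$, through its action on flat sections. Since $\gr^W$ is exact and polarizable variations are semisimple, the following rules hold, also equivariantly.
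\begin{itemize}
\item[(E1)] Let $Y'\subseteq Y$ be closed. If two of $Y$, $Y'$, $Y\setminus Y'$ are elementary, then so is the third, and $\chi(Y)=\chi(Y')+\chi(Y\setminus Y')$.
\item[(E2)] A bundle of $r$-dimensional affine spaces over $Y$ is elementary iff $Y$ is, and its class is $\LL^r\chi(Y)$.
\item[(E3)] Let $E^{(k)}$ be the $k$-th symmetric power of $E$. Then $Y\times E^{(k)}$ is elementary iff $Y$ is, and its class is $\chi(Y)$ times the coefficient of $s^k$ in $\zeta(s)$. For $k=1$ this coefficient is $\LL M$.
\end{itemize}
Our stratifications are by values of semicontinuous functions, so (E1) applies to them.

\subsection{Notation for Vector Bundles}

The \textbf{type} of a coherent sheaf on $E$ is the pair $(r,e)$ consisting of its rank and degree, and its \textbf{slope} is $e/r$. We write $\Bun$ for the smooth stack of vector bundles on $E$, and $J=\Pic^0(E)\cong E$. The following facts are standard~\cite{atiyah}, \cite[Ch.~14]{polishchuk}.
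\begin{itemize}
\item[(B1)] Suppose $r>0$ and $\gcd(r,e)=1$. A sheaf of type $(r,e)$ is stable iff it is semistable, iff its only endomorphisms are scalars. The determinant identifies the moduli space of these stable bundles with $\Pic^e(E)\cong E$, and there is a universal bundle.
\item[(B2)] We have $\Ext^1(F,G)=\Hom(G,F)^*$. If $F$ and $G$ have types $(r,e)$ and $(r',e')$, then $\dim\Hom(F,G)-\dim\Ext^1(F,G)=re'-r'e$.
\end{itemize}
In particular, a \textbf{covector} on $\Bun$ at $G$ is an element of $\Ext^1(G,G)^*=\End(G)$.

Throughout, $a$ and $b$ are coprime positive integers, and
\[
d=(a-1)(b-1),\qquad \delta=d/2,\qquad n=a(b-1)=d+b-1.
\]

\section{Rational $q,t$-Parking Functions}\label{sec:pf}

\subsection{The Combinatorial Formula}

Let $\gamma$ be a path of north and east steps from $(0,0)$ to $(b,a)$ that never goes below the diagonal. A \textbf{parking function} $P$ on $\gamma$ labels the north steps by $1,\ldots,a$, increasing up each column. If the step labeled $i$ starts at $(x,y)$, put $l_i=by-ax$.

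Let $\mathsf{area}(P)$ count the full cells between $\gamma$ and the diagonal. Let $\mathsf{tdinv}(P)$ count the pairs $i<j$ with $l_i<l_j<l_i+b$, and let $m(\gamma)$ be its maximum over the parking functions on $\gamma$. Let $\mathsf{dinv}(\gamma)$ count the cells of the partition above $\gamma$ with $-a<a\cdot\mathsf{arm}-b\cdot\mathsf{leg}<b$. Put $\mathsf{dinv}(P)=\mathsf{dinv}(\gamma)+\mathsf{tdinv}(P)-m(\gamma)$ and $\mathsf{IDes}(P)=\{j:l_{j+1}<l_j\}$. The series of~\cite{ALW}, with its statistics written in the form used in~\cite{BGLX}, is
\[
\PF_{a,b}(q,t)=\sum_Pq^{\mathsf{area}(P)}t^{\mathsf{dinv}(P)}F_{a,\mathsf{IDes}(P)}(\x),
\]
where $F_{a,S}$ is a fundamental quasisymmetric function.

\subsection{The Operator Formula}

Define operators $\DD_k$ on symmetric functions by
\[
\sum_{k\in\ZZ}y^k\,\DD_kg=\Omega[y\x]\,g[\x-M/y].
\]
Iterating the definition gives
\begin{equation}\label{eq:DD}
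\sum_{e\in\ZZ^b}y^e\,\DD_{e_1}\cdots\DD_{e_b}1
=\Omega[(y_1+\cdots+y_b)\x]\prod_{i<j}\Omega[-My_j/y_i].
\end{equation}
Call $\tau=(r,e)$ \textbf{admissible} if $r\geq1$, $e\geq0$ and $\gcd(r,e)=1$. If $r>1$, then $\tau$ is uniquely a sum of admissible pairs
\begin{equation}\label{eq:split}
\tau=\tau'+\tau'',\qquad \tau'=(r',e'),\quad \tau''=(r'',e''),\quad r'e''-r''e'=1.
\end{equation}
Set $\Qop_{(1,e)}=\DD_e$ and $\Qop_\tau=(\Qop_{\tau''}\Qop_{\tau'}-\Qop_{\tau'}\Qop_{\tau''})/M$.

\begin{theorem}[Mellit~\cite{mellit}]\label{thm:shuffle}
We have $\PF_{a,b}(q,t)=\Qop_{(b,a)}1$.
\end{theorem}

This is the coprime case of the conjecture in~\cite[\S2]{BGLX}. The operators there are conjugate to ours by $g[\x]\mapsto g[-\x]$, which equals $(-1)^a\omega$ in degree $a$. The combinatorial series there is $\omega\PF_{a,b}(t,q)$, because the labels are read in the opposite order. The operators are symmetric in $q$ and $t$.

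\begin{example}\label{ex:32}
We have $\DD_2\DD_11=h_{21}-Mh_3$ and $\DD_1\DD_21=(1-M)h_{21}-M(q+t)h_3$. Hence $\Qop_{(2,3)}1=(q+t)s_3+s_{21}=\PF_{3,2}(q,t)$.
\end{example}

\section{The Parking Variety}\label{sec:variety}

\subsection{Stable Extensions}

Let $B=\Conf_a(E)\times\Conf_b(J)$ be the space of $a$ distinct ordered points $p_i$ and $b$ distinct ordered line bundles $N_j$ of degree zero. For a point of $B$, put
\[
A=N_1\oplus\cdots\oplus N_b,\qquad T=\OO_{p_1}\oplus\cdots\oplus\OO_{p_a}.
\]
Each $\Ext^1(\OO_{p_i},N_j)$ is a line, so an element $m\in\Ext^1(T,A)$ is an $a\times b$ matrix $(m_{ij})$. It defines an extension
\[
0\to A\to F_m\to T\to0
\]
of type $(b,a)$. The automorphisms of $T$ and $A$ rescale the rows and columns of $m$. The \textbf{parking variety} is
\[
Z=\{m: F_m\text{ is stable}\}\big/\bigl((\CC^*)^a\times(\CC^*)^b\bigr).
\]

\begin{prop}\label{prop:affine}
The stable locus is the complement of a hypersurface $\Delta(m)=0$, where $\Delta$ is an $ab\times ab$ determinant of linear forms. The variety $Z$ is smooth and affine, of pure dimension $d$.
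\end{prop}

\begin{proof}
Let $F$ be any sheaf of type $(b,a)$, and let $G$ be stable of the same type with $\det G\not\cong\det F$. We claim that
\begin{equation}\label{eq:theta}
F\text{ is stable}\iff\Hom(F,G)=0.
\end{equation}
If $F$ is stable, then a nonzero map $F\to G$ would be an isomorphism. Otherwise $F$ has a quotient bundle of slope less than $a/b$, and this quotient maps nontrivially to $G$ by (B2).

The determinant of $F_m$ does not depend on $m$, so one $G$ works for all $m$. The space $\Hom(F_m,G)$ is the kernel of
\[
\bigoplus_j\Hom(N_j,G)\longrightarrow\Ext^1(T,G)\cong\bigoplus_iG|_{p_i},\qquad
(s_j)_j\longmapsto\Bigl(\sum_jm_{ij}s_j(p_i)\Bigr)_i .
\]
Both spaces have dimension $ab$. Take $\Delta$ to be the determinant of this map.

An element of the torus that fixes $m$ induces an automorphism of $F_m$, and this is a scalar when $F_m$ is stable. So the torus modulo scalars, of dimension $a+b-1$, acts freely on the smooth affine variety $\{\Delta\neq0\}$. All orbits are then closed, and the quotient map is a torus bundle over a smooth affine variety of dimension $ab-(a+b-1)=d$.
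\end{proof}

We also use the partial quotient $\Zt=\{\Delta\neq0\}/(\CC^*)^a$, of dimension $n$. The sheaf $F_m$ is locally free iff every row of $m$ is nonzero. Up to scale, the $i$-th row is then a line $\ell_i\subseteq A|_{p_i}$, and $F_m$ is obtained from $A$ by allowing a simple pole at each $p_i$ in the direction $\ell_i$. Thus $\Zt$ is the stable locus in $\prod_i\PP(A|_{p_i})$. The map $\Zt\to Z$ is a principal bundle for the torus $\TT_b=(\CC^*)^b/\CC^*$.

Using the normalized Poincar\'e bundle on $E\times J$, we can let the point of $B$ vary. From now on $Z$ and $\Zt$ also denote the resulting families over $B$. The group $S_a\times S_b$ acts on them by permuting the $p_i$ and the $N_j$.

\subsection{Transposition}

\begin{prop}\label{prop:transpose}
The families $Z$ for $(a,b)$ and for $(b,a)$ are isomorphic, equivariantly for $S_a\times S_b$, over an isomorphism of their bases.
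\end{prop}

\begin{proof}
Let $\Psi$ be the Fourier--Mukai transform~\cite{mukai} followed by the derived dual. It is a contravariant equivalence from the derived category of $E$ to that of $J\cong E$, and it commutes with base change. It takes the sheaves $\OO_p$ to the line bundles of degree zero, and it takes the line bundles of degree zero to the skyscraper sheaves of length one.

Hence $\Psi$ turns the extension $m$ into an extension
\[
0\to\Psi(T)\to\Psi(F_m)\to\Psi(A)\to0
\]
of $b$ skyscraper sheaves by $a$ line bundles. The induced map on $\Ext^1$ is a linear isomorphism that exchanges rows with columns. Since $F_m$ and $\Psi(F_m)$ have anti-isomorphic endomorphism rings, (B1) shows that this map preserves stability.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
The family $Z\to B$ is elementary. Consequently
\[
V_{a,b}=\gr^WH^d(Z_\beta,\QQ)(\delta)
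\]
does not depend on the general point $\beta\in B$, and it is a representation of $\GL_2\times S_a\times S_b$. It has the following properties.
\begin{enumerate}
\item $V_{a,b}\cong V_{b,a}$.
\item The $S_a$-module of $S_b$-invariants in $V_{a,b}$ has Frobenius series $\PF_{a,b}(q,t)$.
\item The $S_b$-module of $S_a$-invariants in $V_{a,b}$ has Frobenius series $\PF_{b,a}(q,t)$.
\end{enumerate}
\end{theorem}

\begin{example}
The polynomial $\Delta$ has degree $b$ in each row and degree $a$ in each column. So $Z_\beta$ is the complement of a hyperplane section in the toric variety of the polytope of nonnegative matrices with row sums $b$ and column sums $a$.

For $(a,b)=(3,2)$ this polytope is a hexagon, and $Z_\beta$ is the complement of an anticanonical curve in the del Pezzo surface of degree six. By the theorem, $H^1(E)$ occurs in $V_{3,2}$, so the curve is smooth of genus one. Then $V_{3,2}$ is the sum of $H^1(E)$ and three classes of type $(0,0)$. Its two-sided Frobenius series is
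\[
(q+t)\,s_3\otimes s_2+s_{21}\otimes s_2+s_3\otimes s_{11}.
\]
The coefficient of $s_2$ on the right is $\PF_{3,2}(q,t)$. The coefficient of $s_3$ on the left is $\PF_{2,3}(q,t)=(q+t)s_2+s_{11}$. The module of Aval and Bergeron has dimension $7$ in this case, while ours has dimension $5$.
\end{example}

\section{Vanishing Cycles and the Sign Representation}\label{sec:sign}

In this section $b\geq2$. We write $\phi_f$ for the vanishing cycle functor of a holomorphic function $f$, shifted so that it is exact on perverse sheaves. It commutes with proper direct image and with smooth pullback. For these facts, and the other standard facts about perverse sheaves used below, see~\cite{dimca}.

\subsection{A Test for the Sign Representation}

We now let the line bundles $N_j$ collide. Regard $D\in J^{(b)}$ as a subscheme of $J$, and let $A_D$ be the direct image on $E$ of the Poincar\'e bundle restricted to $E\times D$. This is a semistable bundle of type $(b,0)$. On the open set $J^{(b)}_\circ=\Conf_b(J)/S_b$ it is $N_1\oplus\cdots\oplus N_b$.

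Let $z$ be a flat coordinate on $E$. Near the origin of $J$, choose the coordinate $\xi$ in which the corresponding line bundle is the trivial smooth bundle with operator $\bar\partial+\xi\,d\bar z$. Let $D_0$ be $b$ times the origin. For $D=\{\xi_1,\ldots,\xi_b\}$ near $D_0$, put
\[
f(D)=\xi_1^2+\cdots+\xi_b^2 .
\]

\begin{lemma}\label{lem:covector}
The map $J^{(b)}\to\Bun$ is smooth at $D_0$, and $df$ at $D_0$ is the pullback of a covector $\theta\in\End(A_{D_0})$. In every fiber, $\theta$ is nilpotent with a single Jordan block. For $0\leq k\leq b$, the image of $\theta^k$ is a subbundle of type $(b-k,0)$.
\end{lemma}

\begin{proof}
Near $D_0$, the bundle $A_D$ is the trivial smooth bundle with fiber $\OO_D$ and operator $\bar\partial+X_D\,d\bar z$, where $X_D$ is multiplication by $\xi$. The matrix $X=X_{D_0}$ is a nilpotent Jordan block.

Expand the Dolbeault complex of the endomorphism bundle in Fourier series. Since $\operatorname{ad}X$ is nilpotent, the nonconstant modes are acyclic. Therefore $\End(A_{D_0})=\CC[X]$ and $\Ext^1(A_{D_0},A_{D_0})=\mathfrak{gl}_b/[X,\mathfrak{gl}_b]$. Up to a constant, the Serre pairing is the trace pairing.

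A tangent vector to $J^{(b)}$ maps to the class of the derivative $\dot X$ of $X_D$. The functions $\tr X_D^k$ for $1\leq k\leq b$ are local coordinates on $J^{(b)}$, and their differentials are $k\tr(X^{k-1}\dot X)$. So the tangent map is an isomorphism, and $\theta$ is a nonzero multiple of $X$. The image of $\theta^k$ is smoothly trivial, so it has degree zero.
\end{proof}

The cover $\Conf_b(J)\to J^{(b)}_\circ$ turns the sign character into a local system $\sgn$ on $J^{(b)}_\circ$. If $C$ is another variety, we use the same name for its pullback to $C\times J^{(b)}_\circ$.

\begin{lemma}\label{lem:test}
Let $C$ be smooth and irreducible, and let $K$ be a perverse sheaf on $C\times J^{(b)}$. Suppose that $\phi_fK$ vanishes near $C\times\{D_0\}$. Then $\sgn$ is not a composition factor of the local system that $K$ defines on a dense open set.
\end{lemma}

\begin{proof}
Let $\sigma:J^b\to J^{(b)}$ be the quotient map. Since $\sigma$ is finite and $J^b$ is smooth, the intermediate extension of $\sgn$ is $\QQ_C[\dim C]\boxtimes I$, where $I$ is the sign part of $\sigma_*\QQ[b]$. If the lemma failed, this perverse sheaf would be a subquotient of $K$. Exactness would then force $\phi_fI$ to vanish at $D_0$.

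On the other hand, $f\circ\sigma=\sum\xi_j^2$ is a Morse function. Its vanishing cycle is a sphere in $\mathbb{R}^b$, and $S_b$ acts on the orientation of this sphere by the sign. So $\phi_fI$ is nonzero at $D_0$.
\end{proof}

\subsection{Deformations of Chains}

The next calculation is of the kind made in~\cite{laumon}.

\begin{lemma}\label{lem:chain}
Let $\mathfrak{X}$ be the stack of chains of vector bundles $G_1,\ldots,G_k$ of given types, with injective sheaf maps $\iota_i:G_i\to G_{i+1}$. Then $\mathfrak{X}$ is smooth. A covector $(\theta_1,\ldots,\theta_k)$ on $\Bun^k$ pulls back to zero on $\mathfrak{X}$ iff there are maps $\psi_i:G_{i+1}\to G_i$ with
\[
\theta_i=\psi_i\iota_i-\iota_{i-1}\psi_{i-1}\qquad(1\leq i\leq k),
\]
where terms with index $0$ or $k$ on the right are omitted.
\end{lemma}

\begin{proof}
Deformations of a chain are controlled by the two-term complex of sheaves
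\[
\bigoplus_i\mathcal{E}nd(G_i)\longrightarrow\bigoplus_i\mathcal{H}om(G_i,G_{i+1}),\qquad
(u_i)\longmapsto(\iota_iu_i-u_{i+1}\iota_i).
\]
This map is generically surjective because each $\iota_i$ is injective. So the second hypercohomology vanishes, and $\mathfrak{X}$ is smooth. The image of the first hypercohomology in $\bigoplus\Ext^1(G_i,G_i)$ is the kernel of the induced map to $\bigoplus\Ext^1(G_i,G_{i+1})$. Its annihilator is the image of the Serre dual map, which is given by the stated formula.
\end{proof}

\subsection{Concentration in One Degree}

The family $\Zt$ depends only on the unordered set of line bundles. It therefore descends to a family $\pi$ over $\Conf_a(E)\times J^{(b)}_\circ$.

\begin{prop}\label{prop:concentration}
If $k\neq n$, then $\sgn$ is not a composition factor of the generic local system of $R^k\pi_!\QQ$.
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\rho:P\to\Conf_a(E)\times J^{(b)}$ be the smooth projective family with fibers $\prod_i\PP(A_D|_{p_i})$. A point of $P$ determines an inclusion $\iota:A_D\to F$, where $F$ has type $(b,a)$. Let $\mu:P\to\Bun$ send the point to $F$.

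Let $j$ be the inclusion of the locus where $F$ is stable. By~\eqref{eq:theta} and (B2), this locus is locally defined by the nonvanishing of a determinant. So $j$ is affine, and $\mathcal{F}=j_!\QQ[\dim P]$ is perverse. Put $K=R\rho_*\mathcal{F}$. On a dense open set, $\pH^i(K)$ is a shift of $R^{n+i}\pi_!\QQ$.

\emph{Step 2.} We claim that $(\mu,f):P\to\Bun\times\CC$ is smooth at all but at most one point of each fiber $\rho^{-1}(p,D_0)$.

Let $\mathfrak{X}$ be the stack of inclusions of a bundle of type $(b,0)$ in a bundle of type $(b,a)$. The map $P\to\mathfrak{X}$ is smooth at points over $D_0$. Indeed, it is obtained by restricting to the open set where the cokernel has $a$ distinct support points, ordering those points, and changing base along $J^{(b)}\to\Bun$. This last map is smooth at $D_0$ by Lemma~\ref{lem:covector}.

Suppose $(\mu,f)$ is not smooth at a point over $D_0$. Then $c\,df+\mu^*\eta=0$ for some nonzero pair $(c,\eta)\in\CC\times\End(F)$. By Lemma~\ref{lem:chain}, there is a map $\psi:F\to A_{D_0}$ with
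\[
c\,\theta=\psi\iota,\qquad \eta=-\iota\psi .
\]
If $c=0$, then $\psi=0$ because $\iota$ is generically invertible, and so $\eta=0$. Hence $c\neq0$, and $\theta$ extends to a map $F\to A_{D_0}$. This means that $\theta$ kills each line $\ell_i$. The kernel of $\theta$ at $p_i$ is a line, so it determines $\ell_i$. This proves the claim.

\emph{Step 3.} The complex $\mathcal{F}$ is pulled back along $\mu$. Hence $\phi_f\mathcal{F}$ vanishes wherever $(\mu,f)$ is smooth. By Step~2 and properness, $\rho$ is finite on the support of $\phi_f\mathcal{F}$ over a neighborhood of $\Conf_a(E)\times\{D_0\}$. Finite direct images are exact on perverse sheaves, so $\phi_fK=R\rho_*\phi_f\mathcal{F}$ is perverse there.

For $i\neq0$ we conclude that $\phi_f\,\pH^i(K)=\pH^i(\phi_fK)=0$ on this neighborhood. Now apply Lemma~\ref{lem:test}.
\end{proof}

\section{Flags and the Rational Shuffle Operators}\label{sec:flags}

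Let $Y$ be an elementary family over $B$ with an action of $S_a\times S_b$. Write $W(Y)$ for the Frobenius series, with respect to $S_a$, of the part of $\chi(Y)$ on which $S_b$ acts by the sign. For an elementary $S_b$-equivariant family $Y$ over $\Conf_b(J)$, write $w(Y)$ for the character of the sign part of $\chi(Y)$. This section computes $W(\Zt)$.

\subsection{Flags of Subsheaves}

Let $c\in\ZZ^b$ have sum zero, and let $1\leq r\leq b$. Let $\cL^r_c$ be the family over $\Conf_b(J)$ of chains of subsheaves
\[
0=G_0\subset G_1\subset\cdots\subset G_b=A
\]
such that $G_i/G_{i-1}$ has type $(1,c_i)$ for all $i$ and is locally free for $i\leq r$. Thus $\cL^1_c$ is Laumon's projective space of flags, and $\cL^b_c$ consists of the flags of subbundles. Since $A$ is semistable, these families are empty unless all partial sums of $c$ are at most zero.

\begin{lemma}\label{lem:laumon}
The family $\cL^1_c$ is elementary. We have $w(\cL^1_c)=1$ if $c=0$, and $w(\cL^1_c)=0$ otherwise.
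\end{lemma}

\begin{proof}
The case $b=1$ is clear, so assume $b\geq2$. Apply Lemma~\ref{lem:chain} to a covector $(0,\ldots,0,\vartheta)$. If it pulls back to zero, then the equations in that lemma give
\begin{equation}\label{eq:nilp}
\vartheta(G_i)\subseteq G_{i-1}\qquad(1\leq i\leq b).
\end{equation}

\emph{Step 1.} When the $N_j$ are distinct, $\End(A)=\CC^b$ has no nonzero nilpotent element. By~\eqref{eq:nilp}, the projective morphism $\cL^1_c\to\Conf_b(J)$ is therefore smooth.

Let $\CC^*$ act on the summands $N_j$ with distinct weights. In a fixed flag, each $G_i$ is a sum of subsheaves $N_j(-D_{ij})$ for $j$ in an $i$-element set. These sets increase with $i$, and the effective divisors $D_{ij}$ decrease to $D_{bj}=0$. Recording the differences $D_{ij}-D_{i+1,j}$ identifies each fixed component with $\Conf_b(J)$ times a product of symmetric powers of $E$. The Bia{\l}ynicki-Birula decomposition~\cite{BB} filters $\cL^1_c$ by affine space bundles over these components, compatibly with the projection to $\Conf_b(J)$. So the family is elementary.

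\emph{Step 2.} If $c=0$, each $G_i$ is a sum of $i$ of the $N_j$. The fiber is then a free transitive $S_b$-set, and $w=1$.

Suppose $c\neq0$. Replacing $A$ by $A_D$ gives a projective family $\rho$ over all of $J^{(b)}$. By Lemmas~\ref{lem:covector} and~\ref{lem:chain}, its total space is smooth near $\rho^{-1}(D_0)$. At a critical point of $f\circ\rho$ in this fiber, \eqref{eq:nilp} would hold with $\vartheta=\theta$. Then $G_i$ would contain $\theta^{b-i}A_{D_0}$, which is a subbundle of type $(i,0)$, and so $G_i$ would equal it. This contradicts $c\neq0$.

Hence $\phi_fR\rho_*\QQ$ vanishes near $D_0$, and so does $\phi_f$ of each perverse cohomology sheaf of $R\rho_*\QQ$. Lemma~\ref{lem:test}, with $C$ a point, shows that the sign does not occur in any $\HH_k(\cL^1_c)$.
\end{proof}

\subsection{Flags of Subbundles}

\begin{lemma}\label{lem:flags}
Every $\cL^b_c$ is elementary. With $y_j=\LL^{j-1}z_j$, we have
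\[
\sum_cw(\cL^b_c)\,z^c=\prod_{i<j}\Omega[-My_j/y_i]
\]
as power series in $z_2/z_1,\ldots,z_b/z_{b-1}$.
\end{lemma}

\begin{proof}
Fix $r<b$ and a point of $\cL^r_c$. For $i\leq r$, let $G_i'$ be the saturation of $G_i$ in $G_{r+1}$. Then $G_i/G_{i-1}$ embeds in the line bundle $N_i'=G_i'/G_{i-1}'$. Its image is $N_i'(-D_i)$ for an effective divisor $D_i$, say of degree $k_i$. Replacing $G_i$ by $G_i'$ for $i\leq r$ gives a point of $\cL^{r+1}_{c'}$, where
\[
c_i'=c_i+k_i\quad(i\leq r),\qquad c'_{r+1}=c_{r+1}-(k_1+\cdots+k_r),
\]
and the other entries are unchanged.

Conversely, suppose the new flag and the divisors are given, and $G_{i-1}$ has been chosen. The choices of $G_i$ are the splittings of an extension of $N_i'(-D_i)$ by the torsion sheaf $G'_{i-1}/G_{i-1}$. They form an affine space of dimension $k_1+\cdots+k_{i-1}$. So the stratum of $\cL^r_c$ with given $k=(k_1,\ldots,k_r)$ is parametrized by an iterated affine space bundle of rank $\sum_i(r-i)k_i$ over
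\[
\cL^{r+1}_{c'}\times E^{(k_1)}\times\cdots\times E^{(k_r)}.
\]
This parametrization is bijective. It is also proper over the stratum: a limit of saturations lies in the saturation of the limit, and equals it when the degrees agree. So it is a homeomorphism.

Only finitely many strata occur, and the open stratum $k=0$ is $\cL^{r+1}_c$. For every other stratum, the sum of the partial sums of $c'$ is larger than that of $c$. We induct on $r$, starting from Lemma~\ref{lem:laumon}, and for fixed $r$ we induct downward on this sum. Rules (E1)--(E3) show that every $\cL^{r+1}_c$ is elementary.

Put $g_r=\sum_cw(\cL^r_c)z^c$. The same rules give
\[
g_r=g_{r+1}\prod_{i=1}^r\zeta(\LL^{r-i}z_{r+1}/z_i).
\]
We have $g_1=1$ by Lemma~\ref{lem:laumon}, and $\LL^{r-i}z_{r+1}/z_i=\LL^{-1}y_{r+1}/y_i$. Equation~\eqref{eq:kernel} finishes the proof.
\end{proof}

\subsection{Flags with Stable Quotients}

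Let $\tau_1,\ldots,\tau_k$ be admissible pairs with sum $(b,a)$, and write $\tau_i=(r_i,e_i)$. Define a family $Y(\tau_1,\ldots,\tau_k)$ over $B$ as follows. A point consists of lines $\ell_i\subseteq A|_{p_i}$, which determine a bundle $F\supseteq A$, together with a flag
\[
0=F_0\subset F_1\subset\cdots\subset F_k=F
\]
in which $F_i/F_{i-1}$ is a stable bundle of type $\tau_i$. The case $k=1$ is $\Zt$. Put
\[
\epsilon(r,e)=(-1)^{r-1}\LL^{(r-1)(e-1)/2}.
\]

\begin{prop}\label{prop:euler}
The family $Y=Y(\tau_1,\ldots,\tau_k)$ is elementary, and
\[
W(Y)=\LL^{\sum_{i<j}r_ie_j}\,\epsilon(\tau_1)\cdots\epsilon(\tau_k)\;\Qop_{\tau_1}\cdots\Qop_{\tau_k}1.
\]
\end{prop}

The proof needs a well-known fact about neighboring slopes (cf.~\cite{BS}).

\begin{lemma}\label{lem:farey}
Let $\tau=\tau'+\tau''$ as in~\eqref{eq:split}.
\begin{itemize}
\item[(a)] If $G'$ and $G''$ are stable of types $\tau'$ and $\tau''$, then every nonsplit extension $0\to G'\to G\to G''\to0$ is stable.
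\item[(b)] If $G'$ and $G$ are stable of types $\tau'$ and $\tau$, then $\Hom(G',G)$ is a line. A nonzero map in it is injective, and its cokernel is a stable bundle.
\end{itemize}
\end{lemma}

\begin{proof}
Any two of $\tau',\tau,\tau''$ form a basis of $\ZZ^2$. So a type whose slope lies strictly between the slopes of two of them has rank at least the sum of their ranks.

(a) If $G$ is not stable, it has a stable subsheaf $C$ of slope greater than that of $\tau$. The map $C\to G''$ is nonzero, so the slope of $C$ is at most that of $\tau''$. By the rank bound the two slopes are equal. Then $C\to G''$ is an isomorphism, and the extension splits.

(b) The dimension follows from (B2) and stability. If a nonzero map were not injective, its image would have rank less than $r'$ and slope strictly between those of $\tau'$ and $\tau$. If the cokernel were not a stable bundle, it would have a quotient bundle of rank at most $r''$ and slope strictly between those of $\tau$ and $\tau''$. The rank bound excludes both.
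\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euler}]
We use downward induction on $k$.

\emph{Step 1.} Suppose $k=b$, so that every $r_j=1$. The sheaves $A_j=A\cap F_j$ form a flag of subbundles of $A$, and $F_j$ is the saturation of $A_j$ in $F$. Let $\kappa(i)$ be the least $j$ with $\ell_i\subseteq A_j|_{p_i}$, and put $\alpha_j=|\kappa^{-1}(j)|$. Then $\deg(A_j/A_{j-1})=e_j-\alpha_j$.

Given the flag in $A$ and the value $\kappa(i)$, the line $\ell_i$ ranges over an affine space of dimension $\kappa(i)-1$. So the stratum of $Y$ with given $\kappa$ is an affine space bundle of rank $\sum_j(j-1)\alpha_j$ over $\Conf_a(E)\times\cL^b_{e-\alpha}$. By Lemma~\ref{lem:flags}, $Y$ is elementary.

The group $S_a$ permutes the functions $\kappa$ with given $\alpha$ transitively. The stabilizer is a Young subgroup, which acts trivially on the groups $\HH_*$ of the stratum. Therefore
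\[
W(Y)=\sum_\alpha\LL^{\sum_j(j-1)\alpha_j}\,h_\alpha(\x)\,w(\cL^b_{e-\alpha}).
\]
By Lemma~\ref{lem:flags}, this is the coefficient of $z^e$ in the right side of~\eqref{eq:DD}, where $y_j=\LL^{j-1}z_j$. Hence
\[
W(Y)=\LL^{\sum_j(j-1)e_j}\,\DD_{e_1}\cdots\DD_{e_b}1,
\]
as required.

\emph{Step 2.} Suppose that some entry $\tau$ of the sequence has rank greater than one, and split it as in~\eqref{eq:split}. Let $Y'$ and $Y''$ be the families obtained by replacing $\tau$ with $\tau',\tau''$ and with $\tau'',\tau'$, respectively. The proposition holds for both by induction.

A point of $Y'$ includes an extension $0\to G'\to G\to G''\to0$ of stable bundles of types $\tau'$ and $\tau''$. By Lemma~\ref{lem:farey}(a), either $G$ is stable or the extension splits.

Consider first the open set where $G$ is stable. Forgetting the subbundle $G'$ and recording its determinant gives a map to $Y\times\Pic^{e'}(E)$. This map is an isomorphism by Lemma~\ref{lem:farey}(b) and (B1).

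On the closed complement, $G\cong G'\oplus G''$. Replacing $G'$ by the Harder--Narasimhan subbundle $G''$ gives a map to $Y''$. Over a point of $Y''$, the corresponding extension splits because $\Ext^1(G',G'')=0$. The fiber of our map is the set of splittings, which is a torsor under the line $\Hom(G',G'')$. So the complement is an affine line bundle over $Y''$.

By (E1)--(E3), $Y$ is elementary and
\begin{equation}\label{eq:recursion}
W(Y')=\LL M\,W(Y)+\LL\,W(Y'').
\end{equation}

\emph{Step 3.} The formulas for $W(Y')$ and $\LL W(Y'')$ have the same scalar factor, because $r'e''=r''e'+1$. The part of this factor that involves only $\tau'$ and $\tau''$ is $\LL^{r'e''}\epsilon(\tau')\epsilon(\tau'')$. The remaining part depends on $\tau'$ and $\tau''$ only through their sum. Moreover,
\[
\Qop_{\tau'}\Qop_{\tau''}-\Qop_{\tau''}\Qop_{\tau'}=-M\Qop_\tau,\qquad
\epsilon(\tau)=-\LL^{r'e''-1}\epsilon(\tau')\epsilon(\tau'').
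\]
The second identity holds because
\[
(r-1)(e-1)-(r'-1)(e'-1)-(r''-1)(e''-1)=r'e''+r''e'-1=2(r'e''-1).
\]
Solving~\eqref{eq:recursion} for $W(Y)$ gives the stated formula.
\end{proof}

\section{The Two-Sided Parking Module}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1.} Take $k=1$ in Proposition~\ref{prop:euler} and apply Theorem~\ref{thm:shuffle}. We find that $\Zt$ is elementary and
\[
W(\Zt)=(-1)^{b-1}\LL^\delta\,\PF_{a,b}(q,t).
\]
By Proposition~\ref{prop:concentration}, the sign of $S_b$ occurs in $\HH_k(\Zt)$ only for $k=n$. (For $b=1$ this is clear, since then $\Zt=B$.) Since $d$ is even, $n\equiv b-1\pmod 2$. Therefore
\begin{equation}\label{eq:signpart}
\Frob\bigl(\HH_n(\Zt)^{\sgn}\bigr)=\LL^\delta\,\PF_{a,b}(q,t).
\end{equation}

\emph{Step 2.} Write $\pi_Z:Z\to B$ for the projection. The torus bundle $\Zt\to Z$ gives a spectral sequence with
\[
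E_2^{i,j}=R^i\pi_{Z!}\QQ\otimes H_c^j(\TT_b),
\]
converging to the compactly supported direct images of $\Zt$. The groups $H_c^j(\TT_b)$ are sums of Tate structures, and they vanish for $j<b-1$. The group $H_c^{b-1}(\TT_b)$ is $\QQ(0)$, and $S_b$ acts on it by the sign.

Suppose that $Z$ is not elementary. Take the least $i$ for which $\gr^WR^i\pi_{Z!}\QQ$ has a simple summand that is not a constant variation from $\mathcal{T}$. No nonzero differential leaves position $(i,b-1)$, and the incoming ones start in columns with smaller index. So this summand survives, which contradicts Step~1. Hence $Z$ is elementary.

\emph{Step 3.} The fibers of $Z$ are smooth and affine of dimension $d$, so $R^i\pi_{Z!}\QQ=0$ for $i<d$. The only term of total degree $n=d+b-1$ is thus $E_2^{d,b-1}$, and no differential enters or leaves it. Consequently
\[
\HH_n(\Zt)\cong\HH_d(Z)\otimes\sgn .
\]
Poincar\'e duality gives $\gr^WH^d(Z_\beta)=\HH_d(Z)(-d)$, so $V_{a,b}=\HH_d(Z)(-\delta)$. Now~\eqref{eq:signpart} yields
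\[
\Frob\bigl(V_{a,b}^{S_b}\bigr)=(qt)^\delta\LL^\delta\,\PF_{a,b}(q,t)=\PF_{a,b}(q,t).
\]
This proves (2). Part (1) is Proposition~\ref{prop:transpose}. Part (3) follows from (1) together with (2) for the pair $(b,a)$. \qed

\subsection{Diagonal Coinvariants}

Theorem~\ref{thm:main} writes the coefficient of each $s_\lambda$ in $\PF_{a,b}(q,t)$ as the character of a polynomial representation of $\GL(H^1(E))$. This gives a geometric reason for the symmetry of the coefficient and for its Schur positivity in $q$ and $t$. The invariants under both groups have character equal to the rational $q,t$-Catalan number. In this model, its symmetries in $q,t$ and in $a,b$ are both visible.

\begin{cor}
As a representation of $\GL_2\times S_k$, the ring of diagonal coinvariants of $S_k$ is isomorphic to $V_{k,k+1}^{S_{k+1}}\otimes\sgn$.
\end{cor}

\begin{proof}
By Haiman's theorem~\cite{haiman} and the shuffle theorem~\cite{CM}, the ring has Frobenius series $\omega\PF_{k,k+1}(q,t)$. Now compare characters.
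\end{proof}

\subsection{Rational Schr\"oder Polynomials}

The agreement of the hook coefficients of the two series also has a geometric meaning. Let $U_\beta\subseteq\PP^{ab-1}$ be the complement of the hypersurface $\Delta=0$, for a general point $\beta\in B$. We set $s_{(a-k,1^k)}=0$ when $k\geq a$.

\begin{cor}
For $k\geq0$, the part of $\gr^WH^{ab-1-k}(U_\beta)$ on which $S_a$ and $S_b$ both act by the sign has character
\[
(qt)^{\delta+a+b-2-k}\bigl\langle\PF_{a,b}(q,t),s_{(a-k,1^k)}\bigr\rangle
=(qt)^{\delta+a+b-2-k}\bigl\langle\PF_{b,a}(q,t),s_{(b-k,1^k)}\bigr\rangle .
\]
\end{cor}

\begin{proof}
The family $U$ is a $\TT_a$-bundle over $\Zt$, so it is elementary. By the proof of Theorem~\ref{thm:main} and Poincar\'e duality, the $S_b$-sign part of $\gr^WH^*(\Zt_\beta)$ lies in degree $n$. There it equals $V_{a,b}^{S_b}(-\delta-b+1)$. Since $S_b$ acts trivially on $\TT_a$, the Leray spectral sequence degenerates on the $S_b$-sign part.

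As an $S_a$-module, $H^{a-1-k}(\TT_a)$ has Frobenius series $(qt)^{a-1-k}\,\omega s_{(a-k,1^k)}$. Taking the $S_a$-sign part in total degree $n+a-1-k=ab-1-k$ gives the first expression. The second follows because the linear isomorphism in Proposition~\ref{prop:transpose} identifies the families $U$ for $(a,b)$ and $(b,a)$.
\end{proof}

These hook coefficients are the Poincar\'e polynomials of the triply graded homology of the $(a,b)$ torus knot, up to normalization~\cite{mellit-knots}. Its three gradings therefore correspond to the cohomological degree and the two Hodge degrees on a single hypersurface complement.

Theorem~\ref{thm:main} determines the isotypic components of $V_{a,b}$ on which at least one of the two symmetric groups acts trivially. Our method does not determine the others, because the vanishing theorem applies only to the sign representation.

\begin{question}
Is there a formula, as a sum over labeled lattice paths, for the full two-sided Frobenius series of $V_{a,b}$?
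\end{question}

\end{document}
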